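# Optimal-Rate Bandit Dynamics in Congestion Games: Last-Iterate Convergence and No-Regret Guarantees

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an online learning algorithm for congestion games with $n$ agents and $m$ resources that has regret $\mathrm{poly}(n,m)\cdot\tilde O(\sqrt T)$ against any adaptive adversary. When all agents use it, the profile played in round $t$ has expected exploitability $\tilde O(n^2m^{3/2}/\sqrt t)$, for every $t$. Both guarantees hold under bandit feedback, and under semi-bandit feedback the algorithm runs in expected polynomial time. This improves the $T^{4/5}$ regret and $1/\epsilon^5$ convergence time of Panageas et al. [21] to $\sqrt T$ and $1/\epsilon^2$, and it gives the last-iterate rate they asked for. We also prove that the exponent of $1/\epsilon$ is optimal among all uncoupled dynamics, even with four agents and known, noiseless cost functions.

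## 1 Introduction

In a congestion game, each of $n$ agents picks a subset of $m$ resources and pays for each resource according to how many agents picked it. Routing is the standard example. The strategies are then paths, and their number can be exponential in $m$. An agent who plays repeatedly may see the cost of each resource she used (*semi-bandit feedback*) or only the total (*bandit feedback*).

Cui et al. [9] asked for a learning rule that is no-regret for each agent and that, when used by everyone, approaches a Nash equilibrium (NE) in $\mathrm{poly}(n,m,1/\epsilon)$ rounds. Panageas, Skoulakis, Viano, Wang and Cevher [21] found one for semi-bandit feedback. Its regret is $\tilde O(m^2T^{4/5})$. When it is tuned using $n$ and $m$, its time-averaged exploitability is at most $\epsilon$ after $\tilde O(n^{6.5}m^7/\epsilon^5)$ rounds. They left two problems open.

> **Open Question [21].** Can such dynamics have a *last-iterate* convergence rate? What is the *best possible* rate for the time average?

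**Our Contribution.** We answer both questions in the model of [21], using an algorithm that we call Better Response with Random Audits (BR-RA).

- ***No-regret guarantees.*** An agent using BR-RA has regret $\tilde O(n(n+m)m^{3/2}\sqrt T)$ with high probability. The exponent of $T$ is optimal [2].
- ***Last-iterate convergence.*** If all agents use BR-RA, the expected exploitability is at most $\epsilon$ in every round after the first $\tilde O(n^4m^3/\epsilon^2)$.
- ***A matching lower bound.*** For no $c>0$ do uncoupled dynamics converge in $\mathrm{poly}(n,m)/\epsilon^{2-c}$ rounds. This holds even for the time average, and even without a regret requirement.

**Remark (Scope).** As in the protocol of [21], costs are observed without noise, and our algorithm relies on this. As in their fastest bound, the agents know $n$ or an upper bound on it. Unlike theirs, our regret bound depends on $n$. Corollary 2 removes both the knowledge of $n$ and this dependence, at an arbitrarily small loss in the exponents.

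| Method | Adversarial regret | Rounds to reach $\epsilon$ | Convergence | Feedback |
|---|---|---|---|---|
| Cui et al. [9] | not established | $\epsilon^{-6}$ | time average | bandit |
| Panageas et al. [21] | $T^{4/5}$ | $\epsilon^{-5}$ | time average | semi-bandit |
| Dadi et al. [10], Dong et al. [12] | $T^{4/5}$ | $\epsilon^{-5}$ | time average | bandit |
| Michou et al. [18] (symmetric games) | can be linear | $\epsilon^{-3}$ | last iterate | semi-bandit and loads |
| **BR-RA** | $\sqrt T$ | $\epsilon^{-2}$ | last iterate | bandit |
| **Lower bound** | arbitrary | $\epsilon^{-2}$ | time average | semi-bandit |

*Table 1: Dependence on $T$ and $\epsilon$, up to logarithms. The results of [9, 12] also allow noisy costs.*

**Our Techniques and Related Work.** The earlier methods in Table 1 take first-order steps on a potential. In BR-RA each agent instead holds a pure strategy and rarely experiments, as in the payoff-based dynamics of [14, 17]. She measures costs on a basis of her strategies, following [3], and moves only for a sizeable gain. She switches to an adversarial algorithm when her observations stop looking like self-play, a safeguard familiar from [7, 11]. Our schedule makes all these activities occupy only $\tilde O(\sqrt T)$ rounds. It also places them at random times, without identifiers or shared randomness, which gives last-iterate convergence.

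Communication complexity is an established route to lower bounds for uncoupled dynamics [8, 15], including in potential games [4, 5]. Those bounds count rounds, whereas we must charge communication to exploitability. We build a game in which nearly stable play is nearly uninformative. It hides a path in the spirit of pointer chasing [1, 20], and it uses a valley and an oppositely sloped ridge, as in [16].

**Further Related Work.** With a central controller, cumulative exploitability $\tilde O(\sqrt T)$ is attainable [9]. Song et al. [23] study coordinated turn-taking in potential games, and Etesami [13] obtains a time-averaged rate $\tilde O(T^{-1/4})$ in Markov potential games. The last-iterate result of [18] requires a common strategy set and strictly increasing costs.

## 2 Preliminaries and Our Results

### 2.1 Congestion Games

Agent $i\in[n]$ has a strategy set $\mathcal P_i\subseteq\{0,1\}^m$, containing a nonzero vector. Resource $e$ has a nondecreasing cost function $c_e$, normalized to take values in $[0,1]$. In a profile $p$, the load of $e$ is $\ell_e(p)=\sum_ip_{i,e}$, and agent $i$ pays $C_i(p)=\sum_ep_{i,e}c_e(\ell_e(p))$. Equivalently, she pays $\sum_ep_{i,e}c_e(1+\ell_e(p_{-i}))$, which is linear in $p_i$.

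Rosenthal's potential [22] is
$$\Phi(p)=\sum_e\sum_{l=1}^{\ell_e(p)}c_e(l)\in[0,nm].$$
A unilateral move changes $\Phi$ by exactly the change in the mover's cost.

The *exploitability* of a product distribution $\pi$ is
$$\mathrm{Gap}(\pi)=\max_{i\in[n]}\ \max_{u\in\mathcal P_i}\ \mathbb E_{p\sim\pi}\big[C_i(p)-C_i(u,p_{-i})\big]\in[0,m].$$
Thus $\pi$ is an $\epsilon$-approximate NE exactly when $\mathrm{Gap}(\pi)\le\epsilon$. Exchanging maximum and expectation gives $\mathrm{Gap}(\pi)\le\mathbb E_{p\sim\pi}\mathrm{Gap}(p)$.

### 2.2 Implicit Description of the Strategy Space

As in [21], agent $i$ is given linear inequalities describing $\mathrm{conv}(\mathcal P_i)$. She can therefore minimize linear functions over $\mathcal P_i$ in polynomial time. She can also find a basis $B_i\subseteq\mathcal P_i$ of the span of $\mathcal P_i$. To extend an independent set, she optimizes in both directions along each vector of a basis of its orthogonal complement.

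### 2.3 Learning Dynamics

In *uncoupled dynamics*, agent $i$ chooses $\pi_i^t\in\Delta(\mathcal P_i)$ in round $t$ using only $\mathcal P_i$, a random seed, and her own past actions and feedback. The actions $p_i^t\sim\pi_i^t$ are drawn independently.

In the adversarial setting, a cost vector $c^t\in[0,1]^m$ is chosen in each round as a function of the past. The agent's *regret* is
$$\mathcal R(T)=\max_{u\in\mathcal P_i}\sum_{t\le T}\langle c^t,p_i^t-u\rangle .$$
The notation $\tilde O$ hides factors polylogarithmic in the parameters, including $T$, $1/\epsilon$ and $1/\delta$.

We use as a black box an algorithm $\mathcal A$ that, for each $T$, has regret $\tilde O(m^{5/2}\sqrt T)$ with probability $1-\delta$ against adaptive adversaries. With the doubling trick, either of the following results supplies one.

- For semi-bandit feedback, FPL+GR.P [19] has regret $O(m^{3/2}\sqrt T\log(5m/\delta))$ with probability $1-\delta$. It solves $O(m)$ linear optimization problems per round in expectation.
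- For bandit feedback, the algorithm of [6], tuned with $\delta$, has regret $\tilde O(m^{3/2}\sqrt T)$ with probability $1-\delta$ when total losses lie in $[0,1]$. Rescaling costs a factor $m$.

**Main Result.** *There are uncoupled dynamics with adversarial regret $\mathrm{poly}(n,m)\cdot\tilde O(\sqrt T)$ and last-iterate exploitability $\mathrm{poly}(n,m)\cdot\tilde O(1/\sqrt t)$. Neither exponent can be improved.*

Section 3 gives the algorithm and the formal statements. Sections 4–6 derive the theorems from lemmas whose proofs are in the appendices.

## 3 Better Response with Random Audits

### 3.1 Tests and Time Structure

The algorithm takes a nondecreasing sequence of positive integers $\nu_0,\nu_1,\dots$, which serve as estimates of $n$. It runs in epochs $r=0,1,\dots$. In epoch $r$ put
$$H=2^r,\qquad \nu=\nu_r,\qquad L=30\lceil\log_2(2\nu mH)\rceil .$$
The epoch is subdivided as follows.

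| Unit | window | slot | cycle | session | epoch |
|---|---|---|---|---|---|
| Consists of | $32L$ rounds | $mL$ windows | $2\nu^2$ slots | $4\nu H$ cycles | $\nu H$ sessions |

A session has $S=256\nu^3mL^2H$ rounds, and the epoch has $T_r=\nu HS$ rounds. Put $q=m/S$ and $D=6(\nu+m+L)$.

The agent stores an *anchor* $a\in\mathcal P_i$ and a *model* $\hat c$, which is a linear function on the span of $\mathcal P_i$. She has two subroutines.

- **Respond.** If $\hat c(a)>\min_{u\in\mathcal P_i}\hat c(u)+m/H$, replace $a$ by a minimizer.
- **Test** (lasts one slot). Assign $L$ windows to each $b\in B_i$. In each of them, *probe* by playing $b$ in one uniformly random round. Play $a$ in all other rounds. Output the linear function whose value at each $b$ is a median of the $L$ costs observed when probing $b$.

### 3.2 The Algorithm and its Guarantees

> **Algorithm 1: BR-RA for agent $i$**
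>
> 1. Start with $\hat c=0$ and any anchor $a$.
> 2. At the start of each epoch, choose one of its sessions uniformly at random as the *refresh session*.
> 3. At the start of each session, become *passive* and draw a uniform slot number in $[2\nu^2]$. If this is the refresh session, call Respond.
> 4. In that slot of each cycle, run Test with probability $1/H$ if passive, and with probability $1$ if *active*. If the output differs from $\hat c$, then at the end of the slot replace $\hat c$ by it, become active, *flag* the session, and call Respond.
> 5. In each round outside a Test, play $a$ with probability $1-q$. Otherwise *audit*: play a uniform $b\in B_i$, and flag the session if the observed cost differs from $\hat c(b)$.
> 6. As soon as $D$ sessions of the epoch are flagged, call Respond and *switch*: until the epoch ends, follow a fresh copy of $\mathcal A$ instead of Steps 3–5.

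Outside $\mathcal A$, the algorithm uses only total costs, linear algebra and linear optimization over $\mathcal P_i$. With the choice of [19] for $\mathcal A$, each round takes expected polynomial time.

**Theorem 3.1.** *Let $\nu_r=\nu$ for all $r$. For every adaptive adversary and every $T$, with probability at least $1-\delta$,*
$$\mathcal R(T)=\tilde O\big(\nu(\nu+m)m^{3/2}\sqrt T\big).$$

**Theorem 3.2.** *Suppose all agents use Algorithm 1 with $\nu_r=\nu\ge n$. Then for every $t\ge1$,*
$$\mathbb E\,\mathrm{Gap}(\pi^t)\le\mathbb E\,\mathrm{Gap}(p^t)=O\!\left(\frac{\nu^2m^{3/2}\log(2\nu mt)}{\sqrt t}\right).$$
*Moreover, almost surely the anchors are eventually constant and form an exact pure NE.*

**Theorem 3.3.** *There is a constant $C$ with the following property. For every sufficiently large $T$ and all uncoupled dynamics with semi-bandit feedback, some congestion game with $n=4$ and $m=O(\log^4T)$ satisfies*
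$$\frac1T\sum_{t=1}^T\mathbb E\,\mathrm{Gap}(\pi^t)\ge\frac1{\sqrt T\,\log^CT}.$$
*This holds even if the agents know $T$ and the cost functions, and have identifiers, shared randomness and unlimited computation.*

Averaging Theorem 3.2 over $t$ gives the direct comparison with [21].

**Corollary 1.** *With $\nu=n$, both the last-iterate and the time-averaged expected exploitability are at most $\epsilon$ for all $T\ge\tilde\Theta(n^4m^3/\epsilon^2)$.*

**Corollary 2 (Unknown $n$).** *Fix $\gamma\in[1/6,1/2)$, and let $\nu_r=\lceil2^{\beta r}\rceil$ with $\beta=(1-2\gamma)/(4\gamma)$. Then $\mathcal R(T)=\tilde O(m^{2+\gamma}T^{1-\gamma})$ with probability $1-\delta$. If all agents use this schedule, then $\mathbb E\,\mathrm{Gap}(\pi^t)=\tilde O(m^{1+\gamma}t^{-\gamma})$ for all $t\ge\tilde\Theta(mn^{4/(1-2\gamma)})$.*

## 4 Proof of Theorem 3.1

We use a standard concentration bound and an invariant of the algorithm.

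**Lemma 1.** *Let $A_1,A_2,\dots$ be finitely many events adapted to a filtration, and let $z_j$ be the probability of $A_j$ given the past. Each of the following holds with probability at least $1-e^{-x}$:*
$$\sum_j\mathbf 1_{A_j}\le2\sum_jz_j+x,\qquad\qquad\sum_jz_j\le2\sum_j\mathbf 1_{A_j}+2x.$$

**Lemma 2.** *In every round of epoch $r$, $\hat c(a)\le\min_{u\in\mathcal P_i}\hat c(u)+2m/H$.*

So the anchor is nearly optimal whenever the model is right. The audits limit how often the model can be wrong before the agent switches.

**Lemma 3.** *Fix an epoch. With probability at least $1-3e^{-x}$, the regret accumulated in this epoch up to any time before the switch is $O(mS(D+x))$.*

Let round $T$ lie in epoch $r$. Apply Lemma 3 to epochs $0,\dots,r$ with $x=\ln(6(r+1)/\delta)$. Apply the guarantee of $\mathcal A$ to each of its at most $r+1$ runs, with failure probability $\delta/(2r+2)$. The value of $S$ at least doubles between epochs and $D$ does not decrease. Hence, with probability at least $1-\delta$,
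$$\mathcal R(T)=\tilde O\big(mSD+m^{5/2}\sqrt T\big),\tag{1}$$
where $S$ and $D$ are those of epoch $r$.

Let $\nu$ be constant. If $r\ge1$, then $T_r\le16T_{r-1}\le16T$. Since $S=16\nu L\sqrt{mT_r}$, the theorem follows from (1). If $r=0$, then $\mathcal R(T)\le mT\le m\sqrt{T_0T}=16\nu^2m^{3/2}L\sqrt T$. ∎

For the schedule of Corollary 2 we have $T_r=\tilde\Theta(mH^{1/\gamma})$ and $T_r=O(T_{r-1})$. So for $r\ge1$, $H=\tilde\Theta((T/m)^\gamma)$ and $mSD=\tilde O(m^2T/H)$. For $r=0$ the regret is at most $mT_0=\tilde O(m^2)$. This proves the regret bound of that corollary.

## 5 Proof of Theorem 3.2

We compare the dynamics with an *ideal process* that uses the same coins. In the ideal process nobody switches, and every Test of agent $i$ outputs her true cost function $C_i(\cdot,a_{-i})$ against the current anchors.

Call the state *settled* if every agent's model equals this function. By Lemma 2, the anchors of a settled state have exploitability at most $2m/H$. Call a session *quiet* if the state is settled just after Step 3, and *busy* otherwise.

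**Lemma 4.** *Consider a session of the ideal process with $\nu\ge n$. If it is quiet, the state stays settled and all agents stay passive. From any initial state, the session ends settled with probability at least $1/2$.*

**Lemma 5.** *If $\nu\ge n$, then from any state at the start of an epoch, the real and ideal processes agree throughout the epoch with probability at least $1-1/H$.*

Let $t$ lie in epoch $r\ge1$, and assume $\nu_{r-1}\ge n$. Start the ideal process from the real state at the beginning of epoch $r-1$. By Lemma 5, the two processes agree through epoch $r$ except with probability $3/H$.

Let $u_j$ be the probability that the $j$-th session of this ideal process is busy. A session can be busy only if the previous one ended unsettled or if it is some agent's refresh session. The latter has probability at most $n/(\nu_{r-1}2^{r-1})\le2/H$. Lemma 4 therefore gives
$$u_{j+1}\le\frac{u_j}2+\frac2H,\qquad\text{and so}\qquad u_{j+1}\le2^{-j}+\frac4H .$$
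Epoch $r-1$ has at least $H/2$ sessions. Hence the session containing $t$ is busy with probability at most $2^{-H/2}+4/H\le6/H$.

In a given round of a quiet session, the probability that some agent is testing or auditing is at most
$$n\Big(\frac1{2\nu^2H}+q\Big)\le\frac1{\nu H}.\tag{2}$$
Thus, except with probability $10/H$, the processes agree through epoch $r$, the state in round $t$ is settled, and $p^t$ is the anchor profile. It follows that
$$\mathbb E\,\mathrm{Gap}(p^t)\le12m/H.\tag{3}$$
For $r=0$ this bound is trivial. Since $t\le2T_r=512\nu^4mL^2H^2$ and $L=O(\log(2\nu mt))$, inequality (3) gives the stated rate.

Now apply the same argument to the last round of each epoch. By Borel–Cantelli, almost surely all late epochs agree with the ideal process and end with a quiet session. The game is finite, so for large $H$ every pure profile of exploitability at most $2m/H$ is an exact NE. From a settled exact NE, no anchor of the ideal process ever moves. ∎

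For Corollary 2, the condition $\nu_{r-1}\ge n$ holds once $H\ge2n^{1/\beta}$, that is, once $t\ge\tilde\Theta(mn^{4/(1-2\gamma)})$. Substituting $H=\tilde\Theta((t/m)^\gamma)$ in (3) completes its proof.

## 6 Proof of Theorem 3.3

### 6.1 The Hard Games

Let $T$ be large, and set
$$k=\lceil\ln T\rceil,\quad G=200k^2,\quad K=\lceil\sqrt T\rceil,\quad M=T^8,\quad N=T^{17},$$
$$\eta=\frac1{100(K+2)G},\qquad\sigma=\frac1{1100k},\qquad\psi(u)=\sigma\ln\big(1+\eta\cosh(ku/G)\big).$$

**The hidden path.** A *link* of level $j\in[K]$ is a pair $(v,v')\in[N]^2$, viewed as an arc from node $(j-1,v)$ to node $(j,v')$. Put $v_0=v_1=1$, draw $v_2,\dots,v_K$ independently and uniformly from $[N]$, and let $\lambda_j=(v_{j-1},v_j)$. For $j\ge2$, let $X_j$ be a list of $M$ links of level $j$. It has $\lambda_j$ at a uniformly random index, and its other entries are independent and uniform.

There are two teams. Team 1 owns the odd levels and team 2 owns the even levels. Two links of different teams *fit* if they share a node. The instance is *regular* if, among $\lambda_1$ and the entries of the lists, the only fitting pairs are $\{\lambda_j,\lambda_{j+1}\}$. By a union bound, this fails with probability at most $KM^2/N=o(1)$.

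**Strategies.** Each team has a *captain* and a *helper*. A helper chooses $\zeta\in\mathbb Z/20G\mathbb Z$. Put $I_j=\{jG,\dots,(j+2)G-1\}$, so that the intervals of one team are contiguous. A captain has the following strategies. Here $j\ge2$ ranges over her team's levels, $\lambda\in X_j$ and $\xi\in I_j$.

| Strategy | Link | Weight $z$ | Position | Fee $h$ |
|---|---|---|---|---|
| $o$ (stay out) | none | $0$ | none | $0$ |
| $s$ (captain 1 only) | $\lambda_1$ | $1$ | none | $-1/4$ |
| $(\lambda,1,\xi)$ | $\lambda$ | $1$ | $\xi$ | $1/2+\eta\xi$ |
| $(\lambda,2,\xi)$ | $\lambda$ | $2$ | $\xi$ | $5/4-\eta\xi$ |

**Payoffs.** Encode nodes by distinct strings of $d=O(k)$ bits. If both captains play links, let $\chi$ be the product of the two Hamming distances from the head of one link to the tail of the other. Otherwise let $\chi=0$. A *clash* is the event $\chi\ge1$, which occurs exactly when both captains play links and the links do not fit.

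For a team, let $\varphi=\psi(\|\xi-\zeta\|)$, where $\|\cdot\|$ is cyclic distance modulo $20G$. Let $\varphi=0$ if its captain has no position. The helper's payoff is $-\varphi$. The captain's payoff is
$$z_1z_2-h-1000\chi-\varphi .$$

**Lemma 6.** *There is a congestion game with $m=O(k^4)$ in which each agent's cost is $-1/1000$ times her payoff, plus a term that does not depend on her action. Its cost functions do not depend on the lists, and a team's strategy sets depend only on its own lists. In a round without a clash, a team's feedback is determined by its own actions and the other captain's weight.*

We measure exploitability in payoff units from now on, which changes it by a factor $1000$.

### 6.2 Nearly Stable Play Is Uninformative

For a mixed profile $\pi$, let $\mathrm{TV}(\pi)$ be the total variation distance between the laws of the two captains' weights.

**Lemma 7.** *There is $\Lambda=k^{O(1)}$ such that, in a regular instance, every mixed profile $\pi$ either plays $\lambda_K$ with probability at least $0.1$ or satisfies*
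$$\eta+\Pr_\pi[\mathrm{clash}]+\mathrm{TV}(\pi)\le\Lambda\cdot\mathrm{Gap}(\pi).\tag{4}$$

The helpers are there to produce the term $\eta$. Without them, a captain could block her opponent by keeping mass of order $\eta$ on an old link, at a loss of only order $\eta^2$.

**Lemma 8.** *Suppose two parties hold the lists of the two teams and share public randomness. In each of $K-2$ phases they simultaneously send messages of $T^2$ bits. Then any set of at most $T^2$ labels computed from the transcript and the public randomness contains $v_K$ with probability $o(1)$.*

### 6.3 From Dynamics to a Protocol

Fix uncoupled dynamics. We may generate the weight of captain $i$ in round $t$ as the $\omega_i^t$-quantile of its law, where the $\omega_i^t$ are independent and uniform on $[0,1]$. The rest of the sampling uses further independent variables. Give both parties all these variables and the agents' seeds.

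The *guess* of team $i$ for round $t$ is that there is no clash, and that the other captain's weight is the $\omega^t_{3-i}$-quantile of its own captain's weight law. Call the round a *surprise* if either guess is wrong. Weights take three values, so given the past,
$$\Pr[\text{round $t$ is a surprise}]\le\Pr_{\pi^t}[\mathrm{clash}]+4\,\mathrm{TV}(\pi^t).\tag{5}$$

The parties simulate the dynamics in phases. At the start of a phase, each knows its team's true history up to a common round. It continues that history to round $T$ as if its guesses were always right, which is possible by Lemma 6. (On impossible histories the dynamics may act arbitrarily.) It then sends its captain's actions and its guesses, using $O(Tk)\le T^2$ bits.

The simulated actions are the true ones up to and including the next surprise. From the two messages, both parties locate that surprise and compute their true feedback in it. The next phase starts from there. Consequently, a link played after $r$ surprises appears in a message of phase $r+1$.

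Let $\mathcal N=\mathbb E\sum_{t\le T}\mathrm{Gap}(\pi^t)$, where the expectation includes the random instance. Suppose that $\mathcal N\le\eta T/(100\Lambda)$. Let $\tau$ be the first round in which $\pi^t$ plays $\lambda_K$ with probability at least $0.1$, with $\tau=T+1$ if there is none.

- If the instance is regular and $\tau>T$, then (4) gives $\sum_t\mathrm{Gap}(\pi^t)\ge\eta T/\Lambda$. By Markov's inequality this has probability at most $0.01$.
- By (4) and (5), the expected number of surprises before $\tau$, counted on regular instances, is at most $4\Lambda\mathcal N\le0.04K$. So it reaches $K/2$ with probability at most $0.08$.

Thus with probability at least $0.9$, we have $\tau\le T$ and fewer than $K/2$ surprises precede $\tau$. This event is decided before the actions of round $\tau$ are drawn. Hence, with probability at least $0.09$, the link $\lambda_K$ appears within the first $K-2$ phases. These phases mention at most $4KT\le T^2$ labels, which contradicts Lemma 8.

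Therefore $\mathcal N>\eta T/(100\Lambda)=\sqrt T/k^{O(1)}$, and some fixed instance attains this bound. ∎

## 7 Conclusion

In the model of [21], the optimal convergence rate with polynomial dependence on $n$ and $m$ is $\tilde\Theta(t^{-1/2})$. It is attained in the last iterate, together with $\tilde O(\sqrt T)$ adversarial regret.

We have not determined the optimal dependence on $n$ and $m$, or whether the same exponents are attainable with noisy costs. Our hard games have strategy sets of size $\mathrm{poly}(T)$. They therefore leave open faster rates for succinctly described games, such as network games.

## A Proofs of Section 4

### A.1 Proof of Lemma 1

The processes $\exp\sum_j(\mathbf 1_{A_j}-(e-1)z_j)$ and $\exp\sum_j((1-1/e)z_j-\mathbf 1_{A_j})$ are supermartingales starting at $1$. Apply Markov's inequality, using $e-1\le2$ and $1-1/e\ge1/2$. ∎

### A.2 Proof of Lemma 2

The claim holds for the initial zero model. Every change of model is followed by Respond, and every epoch contains a call to Respond, in Step 3 or Step 6. The latest call therefore used the current model and a threshold of at most $2m/H$. ∎

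### A.3 Proof of Lemma 3

We count three kinds of rounds before the switch.

1. *Rounds in a session that is already flagged.* There are at most $DS$ of them.

2. *Audits, and rounds of Tests begun while passive.* The epoch has $4\nu^2H^2$ cycles, and $qT_r=m\nu H$. By Lemma 1, except with probability $2e^{-x}$, there are at most $8\nu^2H+x$ such Tests and at most $2m\nu H+x$ audits. A Test lasts $32mL^2$ rounds, so these account for at most $2S(1+x)$ rounds.

3. *Rounds outside Tests, in a session not yet flagged, in which $\hat c(b)\ne\langle c^t,b\rangle$ for some $b\in B_i$.* Given the past and $c^t$, such a round flags the session with probability at least $q/m=1/S$. At most $D$ sessions are flagged. By Lemma 1, except with probability $e^{-x}$, there are at most $2S(D+x)$ such rounds.

Each of these rounds contributes regret at most $m$.

An active agent has always flagged the current session. So in every other round the agent plays her anchor, and her model agrees with $c^t$ on $B_i$, hence on $\mathcal P_i$. By Lemma 2 these rounds contribute at most $2mT_r/H=2m\nu S\le mSD$ in total. ∎

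## B Proofs of Section 5

### B.1 Proof of Lemma 4

In a settled state every Test returns the stored model. Hence no anchor, model or status changes for the rest of the session. This proves the first claim.

For the second, the slot numbers are distinct with probability at least $1-\binom n2/(2\nu^2)\ge3/4$. Condition on this. Anchors then move one at a time, each after an exact Test. Every move lowers $\Phi$ by more than $m/H$, so there are fewer than $nH$ moves.

Say that an agent *misses* if she reaches her slot passive and with an incorrect model, and does not test. On each such occasion she tests with probability $1/H$, and she is then active for the rest of the session. The expected total number of misses is therefore at most $nH$. With probability at least $2/3$ it is at most $3nH$.

In that case, one of the $4\nu H$ cycles has neither a move nor a miss. During this cycle the anchors are fixed, and every agent has a correct model after her slot. The state is then settled and remains so. The overall probability is at least $\frac34\cdot\frac23=\frac12$. ∎

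### B.2 Proof of Lemma 5

Call a probe *disturbed* if another agent probes or audits in the same round. An undisturbed probe of $b$ observes $C_i(b,a_{-i})$, and anchors do not change within a slot. So the two processes agree unless one of the following events occurs in the ideal process.

*(a) In some session, more than $L$ agents draw the same slot number.* For each session this has probability at most $2\nu^2(n/2\nu^2)^{L+1}\le n2^{-L}$.

*(b) In a slot with at most $L$ testers, at least half of some agent's probes of some $b$ are disturbed.* Given the set of testers, a probe is disturbed with probability at most $L/(32L)+nq\le1/16$, independently across windows. For each Test and each $b$, the event has probability at most $2^L16^{-L/2}=2^{-L}$.

*(c) Some agent flags $D$ sessions.* We count busy and quiet sessions separately.

After a session ends settled, no session is busy until some agent refreshes. So at most $n+1$ busy sessions end settled. By Lemmas 4 and 1, except with probability $e^{-L}$, there are at most $4(n+1)+4L$ busy sessions.

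Agent $i$ flags a quiet session only if she audits while another agent tests or audits. By (2) and independence of the agents' coins, this has conditional probability at most $Sq/(\nu H)=m/(\nu H)$. There are $\nu H$ sessions. By Lemma 1, except with probability $e^{-L}$, she flags at most $2m+L$ quiet sessions.

The two counts sum to less than $D$. Hence (c) has probability at most $(n+1)e^{-L}$.

A union bound gives total probability at most $4\nu T_r2^{-L}=1024\nu^5mL^2H^22^{-L}$. This is at most $1/H$, because $1024\nu^5mH^3\le(2\nu mH)^{10}\le2^{L/3}$ and $L^2\le2^{L/3}$. ∎

## C Proofs of Section 6

### C.1 Proof of Lemma 6

Each shared resource below is available to two agents and costs $0$ at load $1$. We give its cost at loads of $2$ or more.

*Weights.* Take four resources $(x,y)\in\{1,2\}^2$ of cost $1$. Captain 1 uses those with $x\le z_1$, and captain 2 uses those with $y>z_2$. Each captain pays $2z_1-z_1z_2$.

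*Clashes.* Take resources $(x,y,b,b')\in[d]^2\times\{0,1\}^2$ of cost $1000$. Captain 1 uses those for which $b$ is bit $x$ of her head and $b'$ is bit $y$ of her tail. Captain 2 uses those for which $1-b$ is bit $x$ of her tail and $1-b'$ is bit $y$ of her head. A captain playing $o$ uses none. The captains share exactly $\chi$ of these resources.

*Helpers.* For each team take resources $(x,y)\in(\mathbb Z/20G\mathbb Z)^2$ of cost $\psi(\|x-y\|)$. A captain with position $\xi$ uses the row $x\equiv\xi$, and her helper uses the column $y=\zeta$. Each pays $\varphi$.

*Fees.* Captain 1 is charged $h-2z_1+5$, and captain 2 is charged $h$. These amounts are integer multiples of $\eta$ in $[0,5]$. We write them in binary, using $O(k)$ private resources of constant costs $\eta,2\eta,4\eta,\dots$.

Distinct strategies use distinct sets of resources. Captain 1 pays $5$ minus her payoff, and captain 2 pays $2z_1$ minus her payoff. Without a clash, the two teams share only weight resources. Dividing all costs by $1000$ completes the proof. ∎

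### C.2 Proof of Lemma 7

The function $\psi$ is even. It is convex, being a multiple of the logarithm of a sum of exponentials. For large $T$,
$$\psi(0)\le\eta,\qquad\psi(G)-\psi(0)\ge\sigma,\qquad\psi(10G)\le0.01 .$$
Define the differences
$$\psi^{[1]}(u)=\tfrac12\big(\psi(u+1)-\psi(u-1)\big),\qquad\psi^{[2]}(u)=\psi(u+1)-2\psi(u)+\psi(u-1).$$
Let $\theta=k/G$. The inequality $y/(1+y)\le\ln(1+y)$ gives $|\psi'|\le\theta\psi$ and $\psi''\le\theta^2\psi$. Together with convexity, this yields
$$0\le\psi^{[2]}(u)\le\theta^2e^\theta\psi(u)\le\frac{\psi(u)}{100G},\qquad u\,\psi^{[1]}(u)\ge\psi(u)-\eta\qquad(u\in\mathbb Z).\tag{6}$$

**Step 0: pruning.** Let $g_0=\mathrm{Gap}(\pi)$ and $\kappa=\sigma/5\le0.01$. If $g_0\ge k^{-8}$, then (4) is trivial. Otherwise, delete every strategy that is worse than a best response by more than $\kappa/2$, and renormalize.

Each agent loses mass $O(kg_0)$. Payoffs are $O(k^2)$, so all expected payoffs change by $O(k^3g_0)$. The new profile thus has exploitability $g=O(k^3g_0)=O(k^{-5})$. Every strategy it *uses* (plays with positive probability) is within $\kappa$ of a best response. It suffices to show that, in the new profile, either $\lambda_K$ has mass at least $0.12$ or the left side of (4) is $O(Gg)$.

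Let $w_i$ be the mean weight of captain $i$. For a given captain, let $w$ be the other captain's mean weight. Let $f(\lambda)$ be the expectation of $1000\chi$ when she plays $\lambda$, and let $\bar\psi(\xi)$ be the expectation of $\varphi$ when she plays position $\xi$. Her expected payoffs are
$$o:\ 0,\qquad\qquad s:\ w+\tfrac14-f(\lambda_1),$$
$$(\lambda,1,\xi):\ w-\tfrac12-\eta\xi-\bar\psi(\xi)-f(\lambda),\qquad(\lambda,2,\xi):\ 2w-\tfrac54+\eta\xi-\bar\psi(\xi)-f(\lambda).$$
Both $\eta\xi$ and $\bar\psi(\xi)$ lie in $[0,0.01]$. Comparing with $o$, and comparing the two weights, gives three facts.

- (i) A used link has $f\le3$. So links that do not fit it have total mass at most $0.003$ in the other captain's strategy.
- (ii) If $w<0.49$, no strategy with a position is used.
- (iii) If $w<0.72$, weight $2$ is unused. If $w\ge1$, no strategy $(\lambda,1,\xi)$ is used.

We also need the following.

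- (iv) If $f(\lambda_1)=f(\lambda_2)=0$, then $w_2=2$ and $s$ is unused.

To prove (iv), note that $s$ earns at least $1/4$. So captain 1 avoids $o$, and $w_1\ge1$. Weight $2$ on $\lambda_2$ then earns at least $0.74$, so captain 2 avoids $o$, and $w_2=2$ by (iii). Since $f(\lambda_1)=0$, her only link is $\lambda_2$. Weight $2$ on $\lambda_3$ therefore earns at least $2.74$, while $s$ earns $2.25$.

**Step 1: play is concentrated on the path.** If $w_1<0.49$, captain 2 uses only $o$. Then $s$ earns $1/4$, so captain 1 avoids $o$ and $w_1\ge1$, a contradiction. If $w_2<0.49$, captain 1 uses only $o$ and $s$, and $s$ has mass at least $0.49$. By (i) we get $f(\lambda_1)=f(\lambda_2)=0$, which contradicts (iv).

So each captain plays a link with probability at least $0.245$. By (i) and regularity, every used link lies on the path and has a neighbour of mass at least $0.12$. Applying this twice gives adjacent *heavy* links $\lambda_j,\lambda_{j+1}$, each of mass at least $0.12$.

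By (i), every used link fits the opposing heavy link. Hence only the levels $j-1,j,j+1,j+2$ can be used, and
$$f(\lambda_j)=f(\lambda_{j+1})=0 .$$
By (iv), $j\ge2$.

**Step 2: two regimes.** Comparison with the heavy link shows that $o$ is unused if $w>0.53$, and that $s$ is unused if $w=2$. There are two cases.

- *Valley: some captain avoids $o$.* Her mean weight is at least $1$, so the other captain avoids $o$ too. By (iii), $w_2=2$. Then $s$ is unused, and both captains always play weight $2$.
- *Ridge: both captains use $o$.* Then $w_1,w_2\le0.53$. By (iii) all weights are $0$ or $1$, and each captain plays $o$ with probability at least $0.47$.

**Step 3: a captain stays close to her helper.** Fix a team and let $\Psi=\mathbb E\varphi$. Let $\xi^*$ be the last point of $I_j$ if the team owns level $j$, and the first point of $I_{j+1}$ otherwise. Every used position is within $2G$ of $\xi^*$.

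Suppose the helper used some $\zeta$ at cyclic distance more than $6G$ from $\xi^*$. Moving to $\xi^*$ would gain at least $0.12(\psi(4G)-\psi(2G))\ge0.24\sigma>\kappa$, which is impossible. We may therefore regard $\zeta$ as an integer within $6G$ of $\xi^*$. For $u=\xi-\zeta$ and for $u\pm1$, cyclic distance is then ordinary distance.

Consider two separate deviations.

- The captain samples her strategy. If it has a position, she steps one unit towards $\xi^*$ with probability $|\xi-\xi^*|/(6G)$, keeping her weight. If this changes her level, she takes the heavy link, so $f$ does not increase.
- The helper samples $\zeta$ and steps one unit towards $\xi^*$ with probability $|\zeta-\xi^*|/(6G)$.

We have $\psi(u\pm1)=\psi(u)\pm\psi^{[1]}(u)+\frac12\psi^{[2]}(u)$. So for given $\xi$ and $\zeta$, the two expected decreases of $\varphi$ sum to at least $(u\psi^{[1]}(u)-4G\psi^{[2]}(u))/(6G)$. The expected fee rises by at most $\eta/3$. Each deviation gains at most $g$, so (6) gives $12Gg\ge0.96\Psi-(2G+1)\eta$. Hence
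$$\Psi\le13Gg+3G\eta.\tag{7}$$

The average of $\bar\psi$ over the team's heavy level is at most $\Psi/0.12\le9\Psi$. Fix a position $\xi_0$ at that level with $\bar\psi(\xi_0)\le9\Psi$. Compare any used position $\xi$ with the strategy of the same weight on the heavy link at $\xi_0$. By (7) and $g=O(k^{-5})$,
$$\bar\psi(\xi)\le\kappa+9\Psi+4G\eta\le2\kappa .$$
If two used positions $\xi,\xi'$ differed by at least $2G$, every $\zeta$ would be at distance at least $G$ from one of them. That would give $\bar\psi(\xi)+\bar\psi(\xi')\ge\psi(G)\ge5\kappa$. Therefore
$$\text{any two positions used by one captain differ by less than }2G.\tag{8}$$

**Step 4: the exploitability is $\Omega(\eta)$.** If $j+1=K$, then $\lambda_K$ is heavy and we are done. So assume $j+2\le K$.

We claim that one captain can shift all her positions by one unit without increasing $f$, upwards in the valley and downwards on the ridge. When a position changes level, she takes the path link of the new level.

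- *Valley, level $j-1$ used.* Its owner shifts. Mass can pass only to the heavy level $j+1$.
- *Valley, level $j-1$ unused.* Then $f(\lambda_{j+2})=0$, and the owner of level $j$ shifts.
- *Ridge, level $j+2$ used.* Its owner shifts. Mass can pass only to the heavy level $j$.
- *Ridge, level $j+2$ unused.* Then $f(\lambda_{j-1})=0$, and (iv) forces $j\ge3$. The owner of level $j+1$ shifts.

In each case, (8) ensures that the shifted positions stay within the levels $j-1,\dots,j+2$.

The shift lowers the expected fee by at least $0.12\eta$. Consider also the separate deviation in which her helper shifts in the same direction. For given $\xi$ and $\zeta$, the two changes of $\varphi$ sum to $\psi^{[2]}(u)$. By (6) and (7),
$$2g\ge0.12\eta-\frac{\Psi}{100G}\ge0.09\eta-0.13g .$$
So $\eta\le25g$. By (7), both teams then have $\Psi=O(Gg)$.

**Step 5: clashes and weights.** Among used links, only $\lambda_{j-1}$ and $\lambda_{j+2}$ can clash. The owner of level $j+2$ can move all her mass at that level to $\lambda_j$ and $\xi_0$, keeping her weights. This gains at least $1000\Pr[\mathrm{clash}]-9\Psi-4G\eta$. Hence $\Pr[\mathrm{clash}]=O(Gg)$.

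In the valley, $\mathrm{TV}=0$. On the ridge, each captain puts mass at least $0.12$ on both $o$ and her heavy link. The average payoffs of these two choices are each within $g/0.12$ of the best payoff, so they differ by at most $9g$. Heavy positions lie in $[jG,(j+3)G)$. Therefore
$$\big|w_i-\tfrac12-\eta jG\big|=O(Gg)\qquad(i=1,2),$$
and $\mathrm{TV}=|w_1-w_2|=O(Gg)$. ∎

### C.3 Proof of Lemma 8

Fix the public randomness, and put $R=K-2$ and $b=T^2$. Given a transcript and a party, let $A_r$ be the set of that party's inputs that produce its first $r$ messages in response to the other party's messages. Let $\alpha(r,i)$ be the probability that its input lies in the set $A_r$, given its own path links of level at most $i$.

Given $v=(v_0,\dots,v_K)$, the two inputs are independent, and each depends only on its owner's path links. So the law $P$ of the pair ($v$, transcript) is
$$P=\Pr[v]\prod_{\text{parties}}\alpha(R,K).$$

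Define a second law $Q$ as follows. Draw $v$ as before. In phase $r$, each party independently sends each possible message with probability $\alpha(r,r+1)/\alpha(r-1,r+1)$, or a fixed message if the denominator vanishes. Under $Q$, the first $r$ phases depend on $v$ only through $v_0,\dots,v_{r+1}$. In particular $v_K$ is independent of the transcript, so the success probability under $Q$ is at most $T^2/N$.

It remains to show that $P$ and $Q$ are at total variation distance $o(1)$. When no denominator vanishes, telescoping gives
$$\frac PQ=\prod_{\text{parties}}\ \prod_{r=1}^R\rho_r,\qquad\text{where }\rho_r=\frac{\alpha(r,r+2)}{\alpha(r,r+1)} .$$

If a party does not own level $r+2$, then $\rho_r=1$. Suppose it does. Let $\mathcal G$ consist of $v_0,\dots,v_r$, the first $r-1$ phases, and this party's $r$-th message. The party does not own level $r+1$, so $\mathcal G$ determines $A_r$ and $\alpha:=\alpha(r,r+1)$. For the same reason, under $Q$ the link $\lambda_{r+2}=(v_{r+1},v_{r+2})$ is uniform and independent of $\mathcal G$.

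Fix $\mathcal G$ with $\alpha>0$. Draw the party's input given its earlier path links, and condition it to lie in $A_r$. By Bayes' rule, $\rho_r$ is the density of the resulting law of $\lambda_{r+2}$ with respect to the uniform law.

Before this conditioning, $X_{r+2}$ consists of $M$ independent uniform links, and the index of $\lambda_{r+2}$ is uniform and independent of the input. After it, the relative entropy of $X_{r+2}$ from uniform is at most $\ln(1/\alpha)$. Relative entropy from a product measure is superadditive over coordinates, and it is convex. So the relative entropy of $\lambda_{r+2}$ from uniform is at most $\ln(1/\alpha)/M$. Pinsker's inequality gives
$$\mathbb E_Q\big[(1-\rho_r)_+\mid\mathcal G\big]\le\sqrt{\ln(1/\alpha)/M}.\tag{9}$$

Call phase $r$ *typical* if both its messages have conditional $Q$-probability at least $4^{-b}$ and both parties have $\rho_r\ge1-1/T$. A message violates the first condition with probability at most $2^{-b}$. If it does not, and all earlier phases are typical, then $\alpha\ge8^{-br}\ge e^{-3T^3}$. By (9) and Markov's inequality, the event that $\alpha\ge e^{-3T^3}$ and $\rho_r<1-1/T$ has probability at most $T\sqrt{3T^3/M}$.

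Summing over the first atypical phase,
$$Q[\text{some phase is atypical}]\le2R\big(2^{-b}+T\sqrt{3T^3/M}\big)=o(1).$$
When all phases are typical, no denominator vanishes and $P/Q\ge(1-1/T)^{2R}=1-o(1)$. Hence $P$ and $Q$ are at total variation distance $o(1)$. ∎
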